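\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}
\title{Weights for the bilinear Hilbert transform and the failure of the
Hunt-Muckenhoupt-Wheeden theorem\footnotetext{2020 MSC: 42B20,
secondary: 42B25}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the theorem of Hunt, Muckenhoupt and Wheeden has no analogue
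for the bilinear Hilbert transform. For every target exponent $p>1$, the
one-weight estimate for this operator neither implies nor follows from the
estimate for the bilinear maximal function, and neither estimate follows
from a uniform bound for the bilinear averages. For finite products of
power weights we give a necessary and sufficient condition for all
$p>1/2$, endpoints included. The condition depends on the arithmetic
progressions formed by the singular points.
\end{abstract}

\section{Introduction}\label{Introduction}

The weights for the Hilbert transform were found by Hunt, Muckenhoupt and
Wheeden \cite{HMW}, following Muckenhoupt's work \cite{Mu} on the maximal
function. On a weighted $L^p$-space, each of these operators is bounded
exactly when the averaging operators are uniformly bounded, and this is the
$A_p$ condition. The corresponding problem for the bilinear Hilbert
transform has remained open. The unweighted estimates are due to Lacey and
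Thiele \cite{LT1,LT2} for $p>2/3$, and the full range $p>1/2$ was recently
obtained by Alves and Grafakos \cite{AG} and by Cao, Yang, Yuan and Zhao
\cite{CYYZ}. The first weighted estimates were proved by Culiuc, Di Plinio
and Ou \cite{CDO}. They were extended by Cruz-Uribe and Martell \cite{CM},
who also recount the history of the problem, by Li, Martell and Ombrosi
\cite{LMO}, and by Nieraeth \cite{Ni}. Hoang and Moen \cite{HM} treat the
bilinear maximal function.

These papers give sufficient conditions. The conditions are stronger than
the $A_{\vec p}$ condition of Lerner {\em et al.}\ \cite{LOPTT}, which
governs bilinear Calder\'on-Zygmund operators, and we know of no necessary
and sufficient condition in the literature. We will show that the
equivalences of the linear theory break down for general weights. We will
also determine the admissible weights among all finite products of powers.

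The operators in question are
$$
H(f_1,f_2)(x)=\mathrm{p.v.}\int f_1(x-t)f_2(x+t)\,\frac{dt}t,\qquad
A_r(f_1,f_2)(x)=\frac1{2r}\int_{-r}^r f_1(x-t)f_2(x+t)\,dt,
$$
and $M(f_1,f_2)=\sup_{r>0}A_r(|f_1|,|f_2|)$. We apply them to bounded
functions with compact support. For such functions Lacey's theorem
\cite{La} shows that the truncations of $H$ converge almost everywhere and
have an integrable majorant. Throughout the paper,
$$
1<p_1,p_2<\infty,\qquad \frac1p=\frac1{p_1}+\frac1{p_2},\qquad
\frac1{p_0}=1-\frac1p ,
$$
so that $1/p_0$ may be zero or negative. We will use that $H$ maps
$L^{p_1}\times L^{p_2}$ to $L^p$ for all these exponents
\cite[Theorem 2.1]{AG}, \cite[Theorem 1.1]{CYYZ}, and that $M$ does so
when $p>2/3$ \cite{La}. Given weights $w_1$ and $w_2$, which are positive
and finite almost everywhere, we ask when
\begin{equation}\label{goal}
\|w_1w_2\,T(f_1,f_2)\|_{p}\le C\|w_1f_1\|_{p_1}\|w_2f_2\|_{p_2}
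\end{equation}
holds for $T=H$, for $T=M$, or uniformly for $T=A_r$. It is convenient to
put
$$
v=(v_0,v_1,v_2)=(w_1w_2,1/w_1,1/w_2),\qquad (x_0,x_1,x_2)=(x,x-t,x+t).
$$
We call $v$ a {\em one-weight triple}, which means only that
$v_0v_1v_2=1$, and we write $v^s=(v_0^s,v_1^s,v_2^s)$. A triple of numbers
with $a_1+a_2=2a_0$ is called a {\em progression}.

When $p>1$ the three indices play the same role. For a kernel $K(x,t)$ and
any triple $v$ of non-negative functions, we let $\|K\|_v$ be the best
constant in
$$
|\Lambda_K(v_0f_0,v_1f_1,v_2f_2)|\le C\prod_{j=0}^2\|f_j\|_{p_j},\qquad
\Lambda_K(f_0,f_1,f_2)=\mathrm{p.v.}\iint K\prod_{j=0}^2f_j(x_j)\,dx\,dt,
$$
where the functions $v_jf_j$ are bounded and have compact support. We
define $\cH(v)$, $\cA(v)$ and $\cM_j(v)$, $j=0,1,2$, to be the supremum of
$\|K\|_v$ over the kernels
\begin{equation}\label{kernels}
\frac1t,\qquad \frac1{2r}\chi_{\{|t|\le r\}},\qquad
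\frac1{2r(x_j)}\chi_{\{|t|\le r(x_j)\}},
\end{equation}
respectively. Here $r$ is a positive number in the second case and a
positive measurable function in the third. Thus $\cH(v)$, $\cA(v)$ and
$\cM_0(v)$ are the best constants in \eqref{goal} for $H$, the averages
and $M$, while $\cM_1(v)$ and $\cM_2(v)$ belong to the maximal functions
formed from the two adjoints of $A_r$. The letter $\cN$ will stand for any
one of these five quantities. Each is invariant under translations and
dilations, and increases with each $v_j$. Each is finite for $v=(1,1,1)$;
for $\cM_j$ this follows from H\"older's inequality and the
Hardy-Littlewood theorem.

Two of the implications of the linear theory remain true.

\begin{proposition}\label{easy}
If $p>1$, then $\cA(v)\le\cM_j(v)$ and $\cA(v)\le C\cH(v)$.
\end{proposition}

\begin{proof}
The first inequality is clear. For the second, choose a smooth, compactly
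supported $\psi\ge\chi_{[-1,1]}$ and write
$t\psi(t)=\int\varphi(\xi)e^{i\xi t}\,d\xi$ with $\varphi\in L^1$. Then
$$
\frac1r\psi(t/r)=\frac1t\int\varphi(\xi)e^{i\xi x_0/r}e^{-i\xi x_1/r}\,d\xi,
$$
and the exponentials may be absorbed into $f_0$ and $f_1$.
\end{proof}

Our main result says that the other implications are false.

\begin{theorem}\label{separate}
Let $p>1$. For each of the following statements there is a one-weight
triple $v$, locally bounded above and below, for which the statement holds.
\begin{enumerate}
\item[(a)] $\cH(v)=\cM_0(v)=\infty$, although there is an $\varepsilon>0$
such that $\cA(v^\sigma)<\infty$ for $0\le\sigma\le1+\varepsilon$.
\item[(b)] $\cH(v)=\infty$, although $\cM_j(v)<\infty$ for $j=0,1,2$.
\item[(c)] $\cM_0(v)=\infty$, although $\cH(v)<\infty$.
\end{enumerate}
\end{theorem}

The closest earlier result that we know belongs to the linear theory with
two weights, where Reguera and Scurry \cite{RS} showed that the maximal
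estimates do not control the Hilbert transform. The reason that such
behavior occurs in our one-weight problem is that the relation
$v_0v_1v_2=1$ is no real restriction. To make this precise, let
$u=(u_0,u_1,u_2)$ be non-negative sequences on $\ints$ with finite,
pairwise disjoint supports. We define $\cN^d(u)$ in the same way as
$\cN(v)$, with the kernels \eqref{kernels}, but with sums over
$x,t\in\ints$ and with $\ell^{p_j}$-norms. The value $t=0$ does not occur
in these sums. No other relation among the three sequences is assumed.

\begin{theorem}\label{transfer}
Let $p>1$. For every such $u$ there is a one-weight triple $v$, bounded
above and below and equal to $(1,1,1)$ outside a bounded set, so that
$$
C^{-1}(1+\cN^d(u))\le\cN(v)\le C(1+\cN^d(u))
$$
for all five choices of $\cN$. The constant depends only on $p_1$ and
$p_2$.
\end{theorem}

We do not give a criterion for arbitrary weights. By Theorem
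\ref{transfer}, a quantitative criterion would also solve the discrete
problem with three unrelated weights. For products of powers, however,
there is a complete answer. Let $\lambda_1$ and $\lambda_2$ be real
functions on $\reals$ which vanish outside a finite set $S$, and put
$$
w_j(x)=\prod_{a\in S}|x-a|^{\lambda_j(a)},\qquad
\lambda_0=-\lambda_1-\lambda_2,\qquad
\lambda_j(\infty)=\sum_{a\in S}\lambda_j(a).
$$

\begin{theorem}\label{power}
For these weights and any $1<p_1,p_2<\infty$, the estimate \eqref{goal}
holds with $T=H$ if and only if
\begin{align}
&\frac1{p_j}+\lambda_j(a)<1,\qquad j=0,1,2,\quad
a\in\reals\cup\{\infty\},\label{Local}\\
&\lambda_0(a_0)+\lambda_1(a_1)+\lambda_2(a_2)\le1\quad
\mbox{for every progression }(a_0,a_1,a_2),\label{Progression}\\
&\lambda_0(\infty)\le1.\label{Infinity}
\end{align}
When $p>2/3$, the same is true with $T=M$.
\end{theorem}

Condition \eqref{Local} is the $A_{\vec p}$ condition for these weights,
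and it implies \eqref{Infinity} when $p\ge1$. Condition
\eqref{Progression} has no linear counterpart. It shows that the class of
weights for $H$ has no self-improvement and is not preserved by
bi-Lipschitz maps.

The proof of Theorem \ref{power} starts from Stein's argument \cite{St} for
linear singular integrals, which leaves us with a positive operator. This
operator is controlled by a convolution inequality with power weights.
Inequalities of this type were studied by Kerman \cite{Ke}, Komori-Furuya
\cite{KF}, and Brown, Lee and Ott \cite{BLO}. The inequality is scale
invariant when equality holds in \eqref{Progression}. To prove Theorem
\ref{transfer}, we place a narrow spike with these critical exponents at
each point of the support of $u$. Only the progressions through three
spikes are then of full size.

We prove Theorem \ref{power} in section \ref{powerproof} and Theorem
\ref{transfer} in section \ref{transferproof}. Section \ref{Apps} applies
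Theorem \ref{power} to $A_2$ weights and gives the three discrete examples
which prove Theorem \ref{separate}.

\section{Proof of Theorem \ref{power}}\label{powerproof}

For a kernel $K$ we write
$T_K(f_1,f_2)(x)=\mathrm{p.v.}\int K(x,t)f_1(x_1)f_2(x_2)\,dt$. We say that
$K$ is {\em good} if $T_K$ maps $L^{p_1}\times L^{p_2}$ to $L^p$. A
non-negative kernel which is dominated by a finite sum of non-negative good
kernels is good. A good kernel remains good if each $x_j$ is replaced by
$x_j-a_j$, where $(a_0,a_1,a_2)$ is a progression.

We call $\mu=(\mu_0,\mu_1,\mu_2)$ {\em admissible} if $1/p_j+\mu_j<1$ for
$j=0,1,2$ and $\mu_0\le1$. The upper limits for the three entries add up to
$\min(2,3-1/p)$, which is larger than $1$. Hence an admissible triple with
sum at most $1$ can be increased to an admissible triple with sum $1$.

For $p>1$, the following inequality is a case of the sufficiency theorem in
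\cite{BLO}. We give a proof which includes $p\le1$. The use of the linear
relation to remove a negative exponent is taken from \cite{BLO}, and the
remaining step is O'Neil's method \cite{ON}.

\begin{lemma}\label{Young}
Let $\mu$ be admissible. If $\sum\mu_j=1$, then $\prod_j|x_j|^{-\mu_j}$ is
good. If $\sum\mu_j\le1$, then the restriction of this kernel to a bounded
set is good.
\end{lemma}

\begin{proof}
The second statement follows from the first by increasing $\mu$. Suppose
that $\sum\mu_j=1$ and that some $\mu_\ell$ is negative. Every $\mu_j$ is
at most $1$, so $\mu_i+\mu_\ell\ge0$ for both $i\ne\ell$. The relation
$x_1+x_2=2x_0$ gives
$|x_\ell|^{-\mu_\ell}\le C\sum_{i\ne\ell}|x_i|^{-\mu_\ell}$. Thus the
kernel is dominated by two kernels of the same type, in which
$(\mu_\ell,\mu_i)$ is replaced by $(0,\mu_i+\mu_\ell)$. These triples are
admissible and non-negative, so we may assume that all $\mu_j\ge0$.

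Let $F_j=|\cdot|^{-\mu_j}|f_j|$ and $1/q_j=1/p_j+\mu_j<1$ for $j=1,2$, and
let $G=F_1*F_2$. We must estimate $|x|^{-\mu_0}G(2x)$ in $L^p$. We write
$F^*$ for the decreasing rearrangement and
$F^{**}(s)=s^{-1}\int_0^sF^*$. Since
$F_j^*(s)\le Cs^{-\mu_j}f_j^*(s/2)$ and $q_j>1$, Hardy's inequality shows
that the sequence $\alpha_{j,n}=2^{n/q_j}F_j^{**}(2^n)$ has
$\ell^{p_j}$-norm at most $C\|f_j\|_{p_j}$. Put
$$
\sigma=\frac1p-\mu_0=\frac1{q_1}+\frac1{q_2}-1>0 .
$$
O'Neil's inequality $G^*(s)\le\int_s^\infty F_1^{**}F_2^{**}$ \cite{ON}
gives
$$
2^{m\sigma}G^*(2^m)\le\sum_{n\ge m}2^{(m-n)\sigma}\alpha_{1,n}\alpha_{2,n}.
$$
Convolution with a geometric sequence is bounded on $\ell^p$ for every
$p>0$. By the Hardy-Littlewood rearrangement inequality and H\"older's
inequality,
$$
\int|x|^{-\mu_0p}G(2x)^p\,dx\le C\sum_m(2^{m\sigma}G^*(2^m))^p
\le C\sum_n(\alpha_{1,n}\alpha_{2,n})^p
\le C\|f_1\|_{p_1}^p\|f_2\|_{p_2}^p. \qedhere
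$$
\end{proof}

Next we consider progressions whose length is at least comparable to their
distance from a singular point. For $B\ge2$, let
$$
\Gamma_\ell=\{(x,t):|x|\le B|t|,\ |x_i|\ge|t|/B\mbox{ for }i\ne\ell\}.
$$
Since $|x_i-x_j|\ge|t|$ for $i\ne j$, the sets $\Gamma_0$, $\Gamma_1$ and
$\Gamma_2$ cover $\{|x|\le B|t|\}$.

\begin{lemma}\label{Cone}
If $\mu$ is admissible, then
$|t|^{-1}(|t|/|x_\ell|)^{\mu_\ell}\chi_{\Gamma_\ell}$ is good.
\end{lemma}

\begin{proof}
There is an admissible $\nu$ with sum $1$ and $\nu_\ell\ge\mu_\ell$: we
first lower the other two entries of $\mu$ until the sum is at most $1$,
and then increase the triple. On $\Gamma_\ell$ we have $|x_\ell|\le C|t|$
and $|x_i|\approx|t|$ for $i\ne\ell$. Hence the kernel is at most
$C\prod_j|x_j|^{-\nu_j}$, and Lemma \ref{Young} applies.
\end{proof}

The cancellation of the kernel is needed only where the weights are nearly
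constant. The next lemma removes this part of the operator. Note that the
estimate \eqref{goal} for $T_K$ is an estimate for
$v_0T_K(v_1f_1,v_2f_2)$ in unweighted spaces.

\begin{lemma}\label{Whitney}
Let $S$ be finite and non-empty and let $d(x)=\dist(x,S)$. Suppose that $v$
is a one-weight triple with $v_j(x)\approx v_j(y)$ whenever
$|x-y|\le d(x)/2$, and that
\begin{equation}\label{Far}
\frac1{|t|}\,v_0(x_0)v_1(x_1)v_2(x_2)\,\chi_{\{|t|\ge d(x)/10\}}
\end{equation}
is good. Then \eqref{goal} holds for $T_K$ whenever $K$ is good and
$|K|\le1/|t|$.
\end{lemma}

\begin{proof}
The maximal dyadic intervals $I$ with $4|I|\le\dist(I,S)$ partition
$\reals\setminus S$, and $4|I|\le d\le10|I|$ on $I$. The intervals $3I$
have bounded overlap, and each $v_j$ is comparable to a constant on $3I$.
As the product of the three constants is comparable to $1$,
$$
\|v_0T_K(v_1f_1\chi_{3I},v_2f_2\chi_{3I})\|_{L^p(I)}
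\le C\|f_1\chi_{3I}\|_{p_1}\|f_2\chi_{3I}\|_{p_2}.
$$
We sum the $p$th powers using H\"older's inequality. If $x\in I$ and one of
$x_1,x_2$ lies outside $3I$, then $|t|\ge|I|\ge d(x)/10$. Thus the rest of
the operator is dominated by \eqref{Far}.
\end{proof}

We record a consequence for use in section \ref{transferproof}.

\begin{proposition}\label{OnePoint}
Let $\mu$ be admissible and let $v$ be a one-weight triple with
$$
\frac{|x|}{|y|}\le\frac{v_j(x)}{v_j(y)}\le
\Big(\frac{|y|}{|x|}\Big)^{\mu_j},\qquad 0<|x|\le|y|,\quad j=0,1,2.
$$
If $K$ is good and $|K|\le1/|t|$, then \eqref{goal} holds for $T_K$. The
constant depends only on the exponents, on $\mu$, and on the unweighted
norm of $T_K$.
\end{proposition}

\begin{proof}
We use Lemma \ref{Whitney} with $S=\{0\}$. On $\Gamma_\ell$, with $B=10$,
we have
$\prod_jv_j(x_j)\approx v_\ell(x_\ell)/v_\ell(t)\le
C(|t|/|x_\ell|)^{\mu_\ell}$. Now apply Lemma \ref{Cone}.
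\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{power}]
We may assume that $S$ is not empty. We have
$v_j(x)=\prod_{a\in S}|x-a|^{-\lambda_j(a)}$ for $j=0,1,2$. Let
$\mu_j\ge0$ be the largest value of $\lambda_j$ on
$\reals\cup\{\infty\}$. If we choose $a_1$ and $a_2$ outside $S$ in
\eqref{Progression}, we find $\lambda_0(a)\le1$ for all $a\in\reals$. With
\eqref{Local} and \eqref{Infinity}, this shows that $\mu$ is admissible.
By Lemma \ref{Whitney}, applied to $H$ or to the linearizations of $M$, it
is enough to show that \eqref{Far} is good. We fix a small $\delta$ and a
large $R$ and divide its support into three parts.

If $|t|\le\delta$, then $|x-a|\le10|t|$ for some $a\in S$, and
$v_j(x_j)\approx|x_j-a|^{-\lambda_j(a)}$. Recall that
$\sum_j\lambda_j(a)=0$. On the translate of $\Gamma_\ell$ by $a$, it
follows that
$$
\prod_jv_j(x_j)\approx\Big(\frac{|t|}{|x_\ell-a|}\Big)^{\lambda_\ell(a)}
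\le C\Big(\frac{|t|}{|x_\ell-a|}\Big)^{\mu_\ell},
$$
and Lemma \ref{Cone} applies.

The part where $\delta\le|t|\le R$ is compact. Near each of its points,
which is a progression $(a_0,a_1,a_2)$, the kernel is at most
$C\prod_j|x_j-a_j|^{-\lambda_j(a_j)}$. These exponents are admissible and
have sum at most $1$ by \eqref{Progression}, so we may use the second
statement of Lemma \ref{Young}.

If $|t|\ge R$, then $|x|\le11|t|$. On $\Gamma_\ell$, with $B=11$, we have
$v_i(x_i)\approx|t|^{-\lambda_i(\infty)}$ for $i\ne\ell$, and therefore
$$
\prod_jv_j(x_j)\approx v_\ell(x_\ell)|t|^{\lambda_\ell(\infty)}
\le C\sum_{a\in S}\Big(\frac{|t|}{|x_\ell-a|}\Big)^{\mu_\ell}.
$$
To see the inequality when $x_\ell$ lies in a fixed bounded neighborhood of
$S$, use $v_\ell(x_\ell)\le C\sum_a|x_\ell-a|^{-\mu_\ell}$ and
$|t|^{\lambda_\ell(\infty)}\le|t|^{\mu_\ell}$. Outside this neighborhood,
use $v_\ell(x_\ell)\approx|x_\ell-a|^{-\lambda_\ell(\infty)}$ and
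$|x_\ell-a|\le C|t|$. Since $R$ is large, this region lies in the translate
by each $a\in S$ of the set $\Gamma_\ell$ with $B=12$. Lemma \ref{Cone}
completes the proof.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{power}]
Fix $x$, $t$ and $r$ with $0<4r\le|t|$. Let $I_0$, $I_1$ and $I_2$ be the
intervals with centers $x_0,x_1,x_2$ and radii $r,r,3r$. If $f_1\ge0$ is
supported in $I_1$ and $f_2=\chi_{I_2}$, then the kernel has one sign in
the integral defining $H(f_1,f_2)$ on $I_0$. Both $|H(f_1,f_2)|$ and
$M(f_1,f_2)$ are at least $(4|t|)^{-1}\int f_1$ there. Taking the supremum
over $f_1$ in \eqref{goal} gives
\begin{equation}\label{Test}
\|v_0\|_{L^p(I_0)}\|v_1\|_{L^{p_1'}(I_1)}\le C|t|\,\|w_2\|_{L^{p_2}(I_2)}.
\end{equation}

If we center $I_0$ or $I_1$ at $a\in\reals$ and choose $t$ so that the
other two intervals stay away from $S$, we see that $v_0^p$ and
$v_1^{p_1'}$ are integrable near $a$. This is \eqref{Local} for $j=0,1$
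and finite $a$. If we center $I_0$ or $I_1$ at the origin and take $t=10r$
large, we obtain
$$
\|v_0\|_{L^p(-r,r)}\le Cr^{1/p-\lambda_0(\infty)},\qquad
\|v_1\|_{L^{p_1'}(-r,r)}\le Cr^{1/p_1'-\lambda_1(\infty)}.
$$
Neither exponent of $r$ can be negative. Neither can be zero, since the
left side would then be unbounded. This gives \eqref{Local} at infinity.
The case $j=2$ follows by exchanging $f_1$ and $f_2$.

Condition \eqref{Progression} is trivial if $a_0=a_1=a_2$. Otherwise we
take $x_j=a_j+10r$ with $r$ small. Then $v_j\approx r^{-\lambda_j(a_j)}$ on
$I_j$, and \eqref{Test} becomes $r^{1-\sum\lambda_j(a_j)}\le C$. Finally,
we fix $I_0$ away from $S$ and let $t\to\infty$. Then \eqref{Test} gives
$t^{-\lambda_1(\infty)}\le Ct^{1+\lambda_2(\infty)}$, which is
\eqref{Infinity}.
\end{proof}

\section{Proof of Theorem \ref{transfer}}\label{transferproof}

In this section $p>1$ and constants depend only on $p_1$ and $p_2$. We fix
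$$
\kappa_j=\frac12\Big(1-\frac1{p_j}\Big),\qquad
\gamma=\frac12\min_j\kappa_j,\qquad \mu_j=\kappa_j+\gamma .
$$
The triples $\kappa$ and $\mu$ are admissible, $\sum\kappa_j=1$, and
$\mu_i+\mu_j\le1$ for $i\ne j$. For $n\in\ints$, we let
$I_n=[n-1/4,n+1/4]$.

The first lemma concerns weights which exceed $1$ only on small spikes at
the integers. It says that the spikes can be treated one at a time, apart
from the progressions that meet three different spikes. We will use it
again in section \ref{Apps} to combine infinitely many examples.

\begin{lemma}\label{Split}
Let $0\le\theta_n\le1/8$. Suppose that $v_j\le1$ outside $\bigcup_nI_n$ and
that
$$
v_j(x)\le\max(1,\theta_n|x-n|^{-\mu_j}),\qquad x\in I_n .
$$
Put $b_j=v_j\chi_{\{v_j>1\}}$. For each kernel $K$ in \eqref{kernels},
$$
\|K\|_v\le C\Big(1+\sup_n\|K\|_{v\chi_{I_n}}+\sum_n\theta_n\Big)
+\|K\chi_{\{|t|\ge1/2\}}\|_b .
$$
For the kernels of the averages $A_r$, the term $\sum_n\theta_n$ may be
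omitted.
\end{lemma}

\begin{proof}
Let $\|f_j\|_{p_j}=1$ and put $g_j=v_j-b_j$. Since $g_j\le1$, the form
with the weights $g_j$ is bounded. It remains to estimate the integral of
\begin{equation}\label{Difference}
K\Big(\prod_jv_j(x_j)-\prod_jg_j(x_j)\Big)\prod_jf_j(x_j).
\end{equation}
Let $\Delta$ be the set of progressions which lie in a single $I_n$. The
integral over $\Delta$ is at most
$$
\Big(C+\sup_n\|K\|_{v\chi_{I_n}}\Big)\sum_n\prod_j\|f_j\chi_{I_n}\|_{p_j},
$$
and the sum is at most $1$ by H\"older's inequality.

As $\mu_j<1$, the function $b_j$ vanishes on $I_n$ unless
$|x-n|\le\theta_n$. Hence $|t|\ge1/16$ at each point outside $\Delta$ where
\eqref{Difference} is not zero. We expand $\prod(g_j+b_j)-\prod g_j$ into
seven terms. In the term $b_0b_1b_2$ each $x_j$ is within $1/8$ of an
integer, and these integers must form a progression. This term is therefore
supported, outside $\Delta$, exactly on its part with $|t|\ge1/2$. It gives
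the last term in the lemma.

Each of the other six terms contains a factor $b_j$, and at most one other
factor $b_i$. Let $J_n=[n-1/2,n+1/2)$ and
$\alpha_l(n)=\|f_l\chi_{J_n}\|_{p_l}$. We divide the integral into the
cells $\{x_l\in J_{n_l},\ l=0,1,2\}$ and write $m=n_0-n_1$. A cell is empty
unless $e=n_1+n_2-2n_0$ lies in $\{-1,0,1\}$. On a cell we have
$b_j(x_j)\le\theta_{n_j}|x_j-n_j|^{-\mu_j}$ and
$b_i(x_i)\le|x_i-n_i|^{-\mu_i}$, and $|K|\le C/(1+|m|)$ when $|t|\ge1/16$.
Since $\mu_i+\mu_j\le1$, the second statement of Lemma \ref{Young} bounds
the contribution of the cell by
$$
\frac{C\theta_{n_j}}{1+|m|}\,\alpha_0(n_0)\alpha_1(n_1)\alpha_2(n_2).
$$
For fixed $n_j$ and $e$, the other two indices are injective functions of
$m$. We apply H\"older's inequality in $m$, using
$(1+|m|)^{-1}\in\ell^{p_j}$ and $\alpha_j(n_j)\le1$. The total is at most
$C\sum_n\theta_n$.

For the kernel of $A_r$, these terms vanish unless $r\ge1/16$, and we may
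replace $(1+|m|)^{-1}$ by $r^{-1}\chi_{\{|m|\le r+1\}}$. We then apply
H\"older's inequality in $n_0$, for fixed $m$ and $e$. The total is at most
$C$.
\end{proof}

We now construct the weights. Let $u$ be as in Theorem \ref{transfer}, and
let $U\ge1$ be an upper bound for the three sequences. We choose $\rho>0$
so that
\begin{equation}\label{Small}
\theta=U\rho^\gamma\quad\mbox{satisfies}\quad U^3\theta\le1/8 .
\end{equation}
In particular $\rho\le\theta$. For $n\in\supp u_j$, we put
$$
\phi_n(x)=\max\Big\{1,\
u_j(n)\rho^{-\kappa_j}\min\big(1,(\rho/|x-n|)^{\mu_j}\big)\Big\}.
$$
On $I_n$ we define $v_j=\phi_n$ and $v_i=\phi_n^{-1/2}$ for $i\ne j$. This
is unambiguous because the supports of the sequences are disjoint. At all
other points we let $v=(1,1,1)$. Thus $v$ is a one-weight triple.

\begin{proposition}\label{Quant}
Let $Z$ be the total number of points in the supports of $u_0,u_1,u_2$. For
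each $\cN$ and $0<s\le1$,
\begin{align}
\cN(v)&\le C(1+\cN^d(u)+\theta Z),\label{Upper}\\
\cN(v^s)&\ge\tfrac12\rho^{1-s}\cN^d(u^s)-C.\label{Lower}
\end{align}
If $\cN=\cA$, the term $\theta Z$ may be omitted.
\end{proposition}

\begin{proof}
Lemma \ref{Split} applies with $\theta_n=\theta$ on the supports and
$\theta_n=0$ elsewhere. The triple formed by $\phi_n$ and two copies of
$\phi_n^{-1/2}$ satisfies the hypothesis of Proposition \ref{OnePoint}
after a translation. Hence $\|K\|_{v\chi_{I_n}}\le C$.

For the last term in Lemma \ref{Split}, we use $\kappa_j\le\mu_j$ to obtain
$$
b_j(n+y)\le u_j(n)|y|^{-\kappa_j}\chi_{\{|y|\le\theta\}},\qquad
n\in\ints,\ |y|\le1/2 .
$$
By monotonicity we may replace $b_j$ with the right side. Write
$x_j=n_j+y_j$. Both $(n_j)$ and $(y_j)$ are progressions, and
$t=m+y_0-y_1$ with $m=n_0-n_1\ne0$. For fixed $(y_j)$, the sum over $(n_j)$
is a discrete form with the weights $u_j$, applied to the sequences
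$f_j(\cdot+y_j)$. If $K=1/t$, its kernel is $1/m+O(\theta/m^2)$. H\"older's
inequality for each $m$ shows that the error has norm at most
$C\theta U^3\le C$. If $K$ is one of the other kernels, then $|m|\le2|t|$,
so the kernel is at most twice the discrete kernel with radius $2r$. In all
cases the form is at most
$$
C(1+\cN^d(u))\iint\prod_j|y_j|^{-\kappa_j}F_j(y_j)\,dy_0\,dy_1,\qquad
F_j(y)=\|f_j(\cdot+y)\|_{\ell^{p_j}}\chi_{\{|y|\le1/2\}}.
$$
Since $\|F_j\|_{p_j}=\|f_j\|_{p_j}$ and $\sum\kappa_j=1$, Lemma \ref{Young}
gives \eqref{Upper}.

For \eqref{Lower}, we have $v_j(x)^s\ge\rho^{-s\kappa_j}u_j(n)^s$ when
$|x-n|\le\rho$. We replace $v_j^s$ by this lower bound on these intervals
and by zero elsewhere. Given sequences $h_j$ of norm $1$, we test with
$f_j=\sum_nh_j(n)\chi_{[n-\rho,n+\rho]}$. Then
$\prod\|f_j\|_{p_j}=2\rho$, and the progressions $(y_j)$ in $[-\rho,\rho]$
have measure $2\rho^2$. For $K=1/t$, the form is $2\rho^{2-s}$ times the
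discrete form with the weights $u^s$, up to an error
$O(\rho^{3-s}U^3)$. For a discrete kernel with radius $r$, we take
$h_j\ge0$ and use the radius $2r$ on the corresponding intervals. The form
is then at least $\rho^{2-s}$ times the discrete form. Dividing by $2\rho$
gives \eqref{Lower}.
\end{proof}

To finish the proof of Theorem \ref{transfer}, we choose $\rho$ so small
that \eqref{Small} holds and $\theta Z\le1$, and we take $s=1$. Since
$v=(1,1,1)$ on a half-line, we also have $\cN(v)\ge c>0$. This allows us to
absorb the constant in \eqref{Lower}.\hfill$\Box$

\section{Application and Examples}\label{Apps}

We first apply Theorem \ref{power} to the estimate
\begin{equation}\label{Single}
\|H(f_1,f_2)\|_{L^p(w\,dx)}\le
C\|f_1\|_{L^{p_1}(w\,dx)}\|f_2\|_{L^{p_2}(w\,dx)},
\end{equation}
which is \eqref{goal} with $w_j=w^{1/p_j}$. For $w=|x|^\alpha$, it holds if
and only if $-1<\alpha<\min(p_1,p_2)-1$ and $\alpha\ge-p$. Now let
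$p_1=p_2=2$ and consider
$$
w=W_b^s,\qquad W_b(x)=|x+1|^{1/2}|x|^{-1/2}|x-b|^{1/2},\qquad
b>0,\quad 0<s<2 .
$$
All of these weights lie in $A_2$ and satisfy \eqref{Local}. The largest
value of the sum in \eqref{Progression} is $s$ if $b=1$ and $3s/4$ if
$b\ne1$. Thus \eqref{Single} holds exactly for $s\le1$ in the first case
and exactly for $s\le4/3$ in the second. In particular, $A_2$ is not
sufficient, and \eqref{Single} holds for $W_1$ but for none of the powers
$W_1^s$ with $1<s<2$.

A bi-Lipschitz change of variables carries $W_b^s$ to a weight comparable
to $W_1^s$. Hence no condition which is stable under such changes, and
under passing to comparable weights, can characterize \eqref{Single}. This
applies to the $A_p$ and reverse H\"older conditions used in
\cite{CM,CDO,LMO,Ni}. Instability under bi-Lipschitz maps was used for a
similar purpose, in the two-weight theory of Riesz transforms, by Alexis,
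Luna-Garcia, Sawyer and Uriarte-Tuero \cite{ALSU}.

We turn to Theorem \ref{separate}, and assume from now on that $p>1$. The
next lemma turns a sequence of examples into a single weight.

\begin{lemma}\label{Glue}
Let $0<s\le1$. Let $v^{(k)}$, $k\ge1$, be one-weight triples, each bounded
above and below and equal to $(1,1,1)$ outside a bounded set. There is a
one-weight triple $v$, locally bounded above and below, so that for each
$\cN$
$$
\cN(v)\le C\big(1+\sup_k\cN(v^{(k)})\big),\qquad
\cN(v^s)\ge\tfrac12\sup_k\cN((v^{(k)})^s).
$$
\end{lemma}

\begin{proof}
Put $v(x)=v^{(k)}((x-4^k)/\delta_k)$ on $I_{4^k}$, and $v=(1,1,1)$
elsewhere. If the numbers $\delta_k$ are small enough, Lemma \ref{Split}
applies with $\theta_{4^k}=8^{-k}$ and all other $\theta_n=0$. Its last
term vanishes, because the powers of $4$ contain no non-constant
progression. This gives the first inequality. For each $\cN$ we may choose
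compactly supported functions which realize half of $\cN((v^{(k)})^s)$. If
$\delta_k$ is small enough, their rescaled versions are supported in
$I_{4^k}$. This gives the second inequality.
\end{proof}

It remains to give three families of discrete weights. In each of them,
$E_j$ is the support of $u_j$, and a progression means one with
$x_j\in E_j$. Constants do not depend on the parameters $L$, $J$ and $B$.

\begin{proof}[Proof of Theorem \ref{separate}(a)]
Let $L$ be a large integer, $J=\lfloor L^{p_2}\rfloor$, $N=5J$ and
$R=L^{2J+1}$. For $J<k\le2J$, let $X_k$ and $Y_k$ be the sets of integers
in $[0,R)$ whose residue modulo $L^{k+1}$ lies in $[2L^k,3L^k)$ and in
$[0,L^k)$, respectively. We put
$$
E_0=\bigcup_k(NX_k+k),\qquad E_1=\bigcup_k(NY_k+2k),\qquad
E_2=\{Nn:|n|\le2R\}.
$$
These sets are disjoint, $\#E_0=\#E_1=JR/L$ and $\#E_2\le5R$. Reducing
modulo $N$, we see that the same $k$ occurs for $x_0$ and $x_1$ in every
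progression. We call it the class of the progression. The progressions of
class $k$ correspond to the pairs $(n_0,n_1)\in X_k\times Y_k$, and
$t=N(n_0-n_1)-k$. Let $\chi=(\chi_{E_0},\chi_{E_1},\chi_{E_2})$. We claim
that
\begin{equation}\label{FirstExample}
\cA^d(\chi)\le\frac CN,\qquad
\min(\cH^d(\chi),\cM_0^d(\chi))\ge\frac cN\,L^{1-1/p_2}.
\end{equation}

For the first estimate, fix $r$ and let $D=2r/N$. If $|t|\le r$, then
$L^k<|n_0-n_1|\le D$. Each point lies in at most $CD$ progressions of class
$k$ with $|t|\le r$. If $L^{k+1}\le D$, it lies in at most $CD/L$, since
$X_k$ and $Y_k$ have period $L^{k+1}$ and density $1/L$. At most one class
satisfies $L^k<D<L^{k+1}$. Let $h_{0,k}$ and $h_{1,k}$ be the restrictions
of $h_0$ and $h_1$ to $NX_k+k$ and $NY_k+2k$. H\"older's inequality over
the progressions of each class bounds the form by
$$
\frac CN\Big(\|h_0\|_{p_0}\|h_1\|_{p_1}
+\frac1L\sum_k\|h_{0,k}\|_{p_0}\|h_{1,k}\|_{p_1}\Big)\|h_2\|_{p_2}
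\le\frac CN\Big(1+\frac{J^{1/p_2}}L\Big)\prod_j\|h_j\|_{p_j}.
$$

For the second estimate we take $h_j=\chi_{E_j}$. Fix $k$, put $P=L^{k+1}$,
and fix the residues of $n_0$ and $n_1$ modulo $P$. Then
$t/N=(a-b)P+\tau$, where $0\le a,b<R/P$ and $\tau\in(L^k,3L^k)$ is fixed.
Pairing $(a,b)$ with $(b,a)$ gives, for large $L$,
$$
\sum_{a,b}\frac1{(a-b)P+\tau}\ge\frac RP\Big(\frac1\tau-
\sum_{m\ge1}\frac{2\tau}{m^2P^2-\tau^2}\Big)\ge\frac R{6PL^k}.
$$
There are $L^{2k}$ pairs of residues, so the form with kernel $1/t$ is at
least $JR/(6NL)$. The terms with $a=b$ give the same lower bound for the
maximal kernel with $r(x_0)=3NL^k$ on $NX_k+k$. Dividing by
$\prod\|h_j\|_{p_j}\le(JR/L)^{1-1/p_2}(5R)^{1/p_2}$ proves
\eqref{FirstExample}.

Now apply Proposition \ref{Quant} with $u=N^{1/3}\chi$ and $U=N^{1/3}$, and
with $\rho$ chosen to give equality in \eqref{Small}. We obtain triples
$v^{(L)}$ with $\cA(v^{(L)})\le C$ and
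$$
\min\big(\cH((v^{(L)})^s),\cM_0((v^{(L)})^s)\big)
\ge c(\rho/N)^{1-s}L^{1-1/p_2}-C .
$$
The ratio $\rho/N$ is comparable to a fixed negative power of $L$. Hence
the right side tends to infinity with $L$ for some fixed $s<1$. Lemma
\ref{Glue} gives a triple $V$ with $\cA(V)<\infty$ and
$\cH(V^s)=\cM_0(V^s)=\infty$. By H\"older's inequality,
$\cA(V^\sigma)<\infty$ for $0\le\sigma\le1$. We take $v=V^s$.
\end{proof}

In the other two examples, $J$ is a large integer, $B\ge100J$ is a multiple
of $3$, and $\pi(z)=\sum_{k=1}^Jz_kB^k$ for $z\in\ints^J$. If $z\ne0$ has
entries in $[-4,4]$, then $|\pi(z)|\ge B/2$. The three supports will lie in
different residue classes modulo $3$. The first example uses Behrend's
device \cite{Be} of recording $|z|^2$ in order to select progressions.

\begin{proof}[Proof of Theorem \ref{separate}(b)]
Let $Q=\{-1,0,1\}^J$. We identify $Q$ with $E_0$, $E_1$ and $E_2$ through
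the maps
$$
\pi(z)+3|z|^2+3,\qquad \pi(z)+3|z|^2-1,\qquad \pi(z)+3|z|^2+1 .
$$
Three points $z^0,z^1,z^2$ give a progression exactly when
$z^1+z^2=2z^0$ and $|z^1|^2+|z^2|^2=2|z^0|^2+2$. By the parallelogram law,
the progressions are the triples $(z,z\mp e_k,z\pm e_k)$ with $z_k=0$. For
such a triple, $t=\pm B^k+1$. Put $\ell(z)=\sum kz_k$ and
$$
u_0(z)=1,\qquad u_1(z)=B^{-\ell(z)/2},\qquad u_2(z)=B^{\ell(z)/2}.
$$
The product of the weights along the progression is $B^{\pm k}$. Testing
with $h_j=\chi_{E_j}$ gives
$$
\cH^d(u)\ge3^{-J}\sum_{k=1}^J3^{J-1}
\Big(\frac{B^k}{B^k+1}-\frac{B^{-k}}{B^k-1}\Big)\ge\frac J6 .
$$

Now fix $j$, and let $i$ and $l$ be the other two indices. A point of $E_j$
lies in at most one progression for each $k$ and each sign. The numbers
$B^{\pm k}$ belonging to those with $|t|\le r$ have sum at most $Cr$. Thus
the weighted maximal function at this point is at most $C$ times the
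largest value of $|h_i(x_i)h_l(x_l)|$ on a progression through it. The
$p_j'$th power of its $\ell^{p_j'}$-norm is at most
$$
C\sum_{\mathrm{progressions}}|h_i(x_i)h_l(x_l)|^{p_j'}
\le CJ\big(\|h_i\|_{p_i}\|h_l\|_{p_l}\big)^{p_j'},
$$
by H\"older's inequality, since every point lies in at most $2J$
progressions. Hence $\cM_j^d(u)\le CJ^{1-1/p_j}$. We multiply $u_0$ by
$J^{\eta-1}$, where $\eta=\min_j1/p_j$. Then all $\cM_j^d(u)$ are bounded
and $\cH^d(u)\ge J^\eta/6$. Theorem \ref{transfer} and Lemma \ref{Glue},
with $s=1$, complete the proof.
\end{proof}

The last example depends on cancellation. Let $Q=\{-1,1\}^J$, with the
uniform probability measure. The midpoint $\zeta=(z+z')/2$ of two distinct
points of $Q$ determines the last coordinate $k=k(\zeta)$ in which they
differ. Among the ordered pairs whose last difference is in this
coordinate, let $\omega(\zeta)$ be the proportion with midpoint $\zeta$. We
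regard $\omega$ as a measure on the set of midpoints. It has mass $1$ for
each $k$, and so has total mass $J$. For functions $f_1,f_2$ on $Q$, let
$G(\zeta)$ and $\tilde G(\zeta)$ be the averages of
$$
z'_kf_1(z)f_2(z')\qquad\mbox{and}\qquad|f_1(z)f_2(z')|
$$
over the ordered pairs with midpoint $\zeta$. For each $k$, the points $z$
and $z'$ are uniformly distributed. By the inequalities of Jensen and
H\"older,
\begin{equation}\label{Trivial}
\|G\|_{L^q(\omega)}\le\|\tilde G\|_{L^q(\omega)}\le
J^{1/q}\|f_1\|_{q_1}\|f_2\|_{q_2},\qquad
\frac1q=\frac1{q_1}+\frac1{q_2}\le1 .
\end{equation}
The next lemma improves this bound for $G$. The proof is a telescoping
argument of the type introduced by Kova\v{c} \cite{Ko}. The expression for
the energy as a sum of inner products also appears in the product test of
Harrow and Montanaro \cite{HaMo}.

\begin{lemma}\label{Swap}
We have $\|G\|_{L^2(\omega)}\le C\|f_1\|_4\|f_2\|_4$, with $C$ independent
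of $J$.
\end{lemma}

\begin{proof}
We may assume that $f_1$ and $f_2$ are real and have norm $1$. Put
$f=(f_1,f_2)$ and $F(z,z')=f(z)\otimes f(z')$. Let $\sigma_i$ exchange
$z_i$ and $z'_i$. The operators $P_i=(1+\sigma_i)/2$ are commuting
orthogonal projections, and we write $\Pi_k=P_1\cdots P_k$ and $\Pi_0=1$.
For $\alpha,\beta\in\{-1,1\}^{J-k}$, define
$$
e_k(\alpha,\beta)=\ave_{y,y'\in\{-1,1\}^k}
|\Pi_kF((y,\alpha),(y',\beta))|^2,\qquad
e_k=\ave_\alpha e_k(\alpha,\alpha).
$$
We use $\Pi_k^2=\Pi_k$ and expand $\Pi_k$ as an average over the subsets
$A\subset\{1,\dots,k\}$ of exchanged coordinates. This gives
\begin{gather*}
e_k(\alpha,\beta)=2^{-k}\sum_A\ave_{y_A,y'_A}
R^A_\alpha(y_A,y'_A)R^A_\beta(y_A,y'_A),\\
R_\alpha^A(y_A,y'_A)=\ave_{y_{A^c}}\,
f(y_A,y_{A^c},\alpha)\cdot f(y'_A,y_{A^c},\alpha).
\end{gather*}
Thus $e_k(\alpha,\beta)$ is an inner product, and
$2e_k(\alpha,\beta)\le e_k(\alpha,\alpha)+e_k(\beta,\beta)$.

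Let $\ave_k$ denote the average over all pairs $(z,z')$ which agree after
the $k$th coordinate. The last inequality, with $k-1$ in place of $k$,
gives $\ave_k|\Pi_{k-1}F|^2\le e_{k-1}$. By orthogonality,
$$
\ave_k|(1-P_k)\Pi_{k-1}F|^2=\ave_k|\Pi_{k-1}F|^2-e_k\le e_{k-1}-e_k .
$$
If the last difference of $(z,z')$ is in the $k$th coordinate, then
averaging over the pairs with the same midpoint amounts to applying
$\Pi_k$. Since $z'_k=-z_k$,
$$
G(\zeta)=z'_k\,[(1-P_k)\Pi_{k-1}(f_1\otimes f_2)](z,z').
$$
These pairs make up half of the pairs in the average $\ave_k$, and
$f_1\otimes f_2$ is a component of $F$. It follows that
$$
\|G\|_{L^2(\omega)}^2\le2\sum_{k=1}^J(e_{k-1}-e_k)\le2e_0
=2\,\ave|f|^4\le8 . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{separate}(c)]
As $p>1$, we may write $1/p_j=\vartheta/4+(1-\vartheta)/q_j$ for $j=1,2$,
where $\vartheta>0$ is small, $1/q_j>0$ and $1/q_1+1/q_2<1$. Bilinear
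complex interpolation \cite[Theorem 4.4.1]{BL} between \eqref{Trivial} and
Lemma \ref{Swap} gives
\begin{equation}\label{Gain}
\|G\|_{L^p(\omega)}\le CJ^{1/p-\vartheta/2}\|f_1\|_{p_1}\|f_2\|_{p_2}.
\end{equation}

Let $E_1=\pi(Q)-1$ and $E_2=\pi(Q)+1$, and let $E_0$ be the image under
$\pi$ of the set of midpoints of distinct points of $Q$. The progressions
are the triples $(\pi(\zeta),\pi(z)-1,\pi(z')+1)$ with $\zeta=(z+z')/2$.
For such a triple, $t=z'_kB^k(1+O(1/B))$ with $k=k(\zeta)$. Let $n(\zeta)$
be the number of ordered pairs with midpoint $\zeta$, and put
$$
u_0(\pi(\zeta))=\omega(\zeta)^{1/p}B^{k(\zeta)}/n(\zeta),\qquad
u_1=2^{J/p_1}\chi_{E_1},\qquad u_2=2^{J/p_2}\chi_{E_2}.
$$
For $j=1,2$ we regard $f_j=u_jh_j$ as a function on $Q$, so that
$\|f_j\|_{L^{p_j}(Q)}=\|h_j\|_{\ell^{p_j}}$. The discrete form with kernel
$1/t$ is
$$
\sum_\zeta h_0(\pi(\zeta))\,\omega(\zeta)^{1/p}
\big(G(\zeta)+O(\tilde G(\zeta)/B)\big).
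$$
By \eqref{Gain}, \eqref{Trivial} and $B\ge J$, we have
$\cH^d(u)\le CJ^{1/p-\vartheta/2}$. On the other hand, the choices
$f_1=f_2=1$ and $r(\pi(\zeta))=2B^{k(\zeta)}$ show that
$\cM_0^d(u)\ge J^{1/p}/4$. We divide $u_0$ by $J^{1/p-\vartheta/2}$ and
apply Theorem \ref{transfer} and Lemma \ref{Glue} with $s=1$.
\end{proof}

Three questions are left open by our work.
\begin{enumerate}
\item Part (a) of Theorem \ref{separate} allows a gain in the power of the
weight, but part (b) does not. Is $\cH(v)$ finite when
$\cM_j(v^{1+\varepsilon})$ is finite for $j=0,1,2$?
\item Theorems \ref{separate} and \ref{transfer} are proved for $p>1$. What
are the relations among the weights for $H$, $M$ and the averages when
$p\le1$?
\item What replaces \eqref{Progression} for powers of the distance to an
infinite set, such as a self-similar Cantor set?
\end{enumerate}

\end{document}
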